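# Nonlinear cross-Kerr entanglement with dephasing and loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the entanglement that a noisy cross-Kerr medium creates between two coherent beams, with no quasiclassical approximation. For bright fields, one formula gives the distillable entanglement, the entanglement of formation and the logarithmic negativity at all times, up to an absolute additive constant. With $N$ photons per mode, loss lowers the optimum from $\frac12\log N$ to $\frac13\log N$, and for the negativity we also find the exact constant. Under pure dephasing, the modes are distillable in explicit time windows, independent of intensity and temperature, and separable at all other times.

## 1. Introduction

In a cross-Kerr medium, each of two light modes acquires a phase proportional to the photon number of the other. Kerr couplings underlie schemes for nondemolition measurements [1], macroscopic superpositions [2], quantum gates [3] and entangled coherent states [4]. Because they are usually weak, one works with intense fields, whose states soon become non-Gaussian and occupy too many Fock levels for a direct calculation.

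Rigas, Klimov, Sánchez-Soto and Leuchs [5] treated this regime by transporting the Wigner function along classical trajectories. For coupling $\chi$ and coherent inputs with mean photon numbers $N_a$ and $N_b$, they obtained the short-time reduced purity

$$P\simeq(1+4N_aN_b\chi^2t^2)^{-1/2}.\tag{1.1}$$

They also introduced a dephasing model and followed its effect on polarization. Once the state is mixed, however, the reduced purity no longer measures entanglement. Their covariance test is conclusive only during a brief initial interval, even without noise.

The master equation with loss and dephasing was solved in [6]. The negativity of a weak beam coupled to a bright one was computed numerically in [7], with loss applied after the interaction. Those authors note that two bright beams in the non-Gaussian regime are beyond both their numerics and their witness. For the analogous coupling of two large spins, Byrnes [8] found entanglement dips at rational times and examined dephasing at selected time scales. Loss acting on Kerr-generated states was also considered in [9].

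It is also known that sufficiently strong local noise makes a bilinear coupling equivalent to measurement and feedback [10, 11]. Related criteria for generators and for Gaussian dynamics appear in [12–14]. Such conditions on the rates do not say when, or by how much, our non-Gaussian state is entangled if the noise is weaker.

In this paper we address both questions for the exact dynamics. We first replace (1.1) by a law for the entanglement that covers all times and includes dephasing and loss. We then optimize it over time. Finally, for the dissipative model of [5], we give a necessary and sufficient condition for distillability at each instant.

## 2. Cross-Kerr dissipative evolution

With $\hat n_a=\hat a^\dagger\hat a$ and $\hat n_b=\hat b^\dagger\hat b$, we consider

$$\partial_t\varrho=-i\chi[\hat n_a\hat n_b,\varrho]-\sum_{j=a,b}\gamma_j[\hat n_j,[\hat n_j,\varrho]]+\kappa\sum_{\hat c=\hat a,\hat b}\Big(\hat c\varrho\hat c^\dagger-\tfrac12\{\hat c^\dagger\hat c,\varrho\}\Big),\tag{2.1}$$

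where $\chi>0$. For $\kappa=0$ this is the master equation of [5]. We write

$$\theta=\chi t,\qquad U=e^{-i\theta\hat n_a\hat n_b},\qquad d(x)=\operatorname{dist}(x,2\pi\mathbb Z).$$

Take the input $|\alpha,\beta\rangle$, with $N_a=|\alpha|^2>0$ and $N_b=|\beta|^2>0$. The solution of [6] has a simple form in terms of quantum jumps. Between jumps, the coherent amplitudes decay as $e^{-\kappa t/2}$. Since

$$\hat b\,e^{-i\chi s\hat n_a\hat n_b}=e^{-i\chi s\hat n_a}\,e^{-i\chi s\hat n_a\hat n_b}\,\hat b,$$

losing a photon from $b$ at time $s$ merely rotates $a$ by $\chi s$. Such jumps occur at the rate $\kappa N_be^{-\kappa s}$, whatever the earlier history. Dephasing commutes with the rest of (2.1) and adds a Gaussian rotation. Therefore

$$\varrho(t)=U(\sigma_a\otimes\sigma_b)U^\dagger,\qquad \sigma_a=\mathbb E\,|\alpha e^{-\kappa t/2-i\varphi_a}\rangle\langle\alpha e^{-\kappa t/2-i\varphi_a}|.\tag{2.2}$$

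Here $\varphi_a$ is the sum of a Gaussian of variance $2\gamma_at$ and the independent variable $\chi\sum_js_j$, where the jump times $s_j$ form a Poisson process. Thus

$$\operatorname{Var}\varphi_a=2\gamma_at+v_a,\qquad v_a=\chi^2\kappa N_b\int_0^ts^2e^{-\kappa s}ds.\tag{2.3}$$

The same formulas hold with $a$ and $b$ exchanged. The relevant scale for each mode is its coherence length in photon number, defined by

$$L_j^{-2}=\frac{e^{\kappa t}}{N_j}+8\gamma_jt+4v_j.\tag{2.4}$$

## 3. Entanglement dynamics

We use the distillable entanglement $E_D$, the entanglement of formation $E_F$ and the logarithmic negativity $E_N=\log\|\varrho^\Gamma\|_1$, where $\Gamma$ denotes partial transposition. They obey $E_D\le\min(E_F,E_N)$ [15, 16]. Logarithms are binary, $\log_+x=\max(0,\log x)$, and $C$ denotes an absolute constant that may change from line to line. Define

$$D=\min\Big\{L_a,\ L_b,\ \min_{k=1,2,\dots}\big[k+L_aL_b\,d(k\theta)\big]\Big\}.\tag{3.1}$$

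**Result 1.** *Suppose that $\kappa=0$, or that the fields are bright enough to satisfy*

$$\chi\sqrt{\max(N_a,N_b)}\le\kappa\min(N_a,N_b).\tag{3.2}$$

*Then, for all times and dephasing rates,*

$$|E-\log_+D|\le C,\qquad E=E_D,\ E_F,\ E_N.\tag{3.3}$$

*The lower bound on $E$ holds for all parameters. So does the upper bound if $v_j$ is omitted from (2.4).*

Suppose first that $1\le L_a,L_b\le1/\theta$. Then $D$ is within a factor of two of $1+\theta L_aL_b$. Hence $-\log P$, taken from (1.1) with $N_j$ replaced by $L_j^2$, gives the distillable entanglement of the noisy state up to a constant.

At later times the terms with $k>1$ take over. If $\theta/2\pi=l/k$ in lowest terms and $L_a,L_b\ge k$, then $D=k$. These are the dips seen in [8], and (3.1) shows that their width in $\theta$ is of order $1/L_aL_b$.

To derive (3.3), let $\|\Psi\|_{\rm tr}$ be the trace norm of the coefficient matrix of a bipartite vector $\Psi$. Then

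$$\|(|\Psi\rangle\langle\Psi'|)^\Gamma\|_1=\|\Psi\|_{\rm tr}\|\Psi'\|_{\rm tr}.\tag{3.4}$$

The entanglement entropy of a unit vector is at most its Rényi entropy of order $1/2$, which is $\log\|\Psi\|_{\rm tr}^2$. The pure-state estimates we need are proved in Appendix A.

### 3.1. Upper bound

We claim that $\sigma_a$ is a mixture of pure states whose photon-number variances $\Delta_a^2$ satisfy $\mathbb E\Delta_a^2\le CL_a^2$, and likewise for $b$. Given the claim, averaging (A.2) over the two independent ensembles yields $\mathbb E\|\Psi\|^2_{\rm tr}\le C(1+D)$. Convexity of the trace norm and concavity of the logarithm then bound both $E_N$ and $E_F$ by $\log[C(1+D)]$.

To prove the claim, consider a random phase $\varphi$ with density $f$ and finite Fisher information $J=4\int[(\sqrt f)']^2$. If $h$ is the unitary Fourier transform of $\sqrt f$, Plancherel's theorem gives

$$\mathbb E\,e^{-i\varphi(n-n')}=\int h(n-x)\overline{h(n'-x)}\,dx,\qquad\int u^2|h(u)|^2du=J/4.\tag{3.5}$$

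This noise therefore turns a vector $\psi$ into a mixture of the vectors $h(\hat n-x)\psi$, whose mean number variance is at most $\mathbb E(n-x)^2=J/4$. Further independent rotations leave the variances unchanged.

It suffices to treat the largest of the three terms in (2.4). For the first, the coherent states in (2.2) already have variance $N_ae^{-\kappa t}$. For the second, Gaussian dephasing has $J/4=1/(8\gamma_at)$.

For the third, put $t'=\min(t,1/\kappa)$. The jumps contain an independent Poisson process of constant rate $\kappa N_b/e$ on $[0,t']$. Its count $M$ has mean $\lambda=\kappa N_bt'/e$, and (2.3) gives $v_a\le2e\lambda(\chi t')^2$.

Given $M$, this process contributes $M$ independent phases uniform on $[0,\chi t']$. A sum of three uniform variables has finite Fisher information, because its density is continuously differentiable and vanishes quadratically at the endpoints. Stam's inequality [17], $1/J(X+Y)\ge1/J(X)+1/J(Y)$ for independent variables, then gives

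$$J\le\frac{C}{(M+1)(\chi t')^2}\qquad(M\ge3).$$

For $M\le2$ we keep the coherent states. Since $\mathbb E(M+1)^{-1}\le1/\lambda$ and $\Pr(M\le2)\le C/\lambda^3$,

$$\mathbb E\Delta_a^2\le\frac{C}{\lambda(\chi t')^2}+\frac{CN_a}{\lambda^3}\le\frac C{v_a}\Big(1+\frac{\chi^2N_a}{\kappa^2N_b^2}\Big).$$

By (3.2) this is at most $C/v_a$, which proves the claim.

### 3.2. Lower bound

We may assume $D\ge1$, so that $L_a,L_b\ge1$. On mode $a$, perform the measurement with Kraus operators $\Pi_x/\sqrt\ell$, $x\in\mathbb Z$, where $\ell=\lceil L_a\rceil$ and $\Pi_x$ projects onto $x\le n<x+\ell$. Do the same on $b$, with outcome $y$.

The outcomes are independent, and the measurements commute with $U$ and with rotations. The conditional state $\varrho^{xy}$ thus has the form (2.2), with the coherent states replaced by truncated vectors $\psi_a^x$ and $\psi_b^y$.

Applying (A.1) to the variables $\varphi_a$ and $n$ bounds the von Neumann entropy of each factor:

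$$S(\sigma_a^x)\le\log\big[C(1+\ell\sqrt{\operatorname{Var}\varphi_a})\big]\le C.$$

Hence $S(\varrho^{xy})\le C$. Let $P_{xy}$ be the reduced purity of the vector $U(\psi_a^x\otimes\psi_b^y)$. Random rotations can only increase the reduced entropy, so $S(\varrho_a^{xy})\ge-\log P_{xy}$. The hashing inequality $E_D\ge S(\varrho_a)-S(\varrho)$ [18], applied to these finite-dimensional states, gives

$$E_D\ge-\log\mathbb EP_{xy}-C.\tag{3.6}$$

For a number distribution $p$, extended by zero to $\mathbb Z$, put $\delta(p)=\sum_n|p(n)-p(n-1)|$. A Poisson law of mean $\bar n$ has $\delta=\mathbb E|1-n/\bar n|\le\bar n^{-1/2}$. With $w=\mathbf 1_{[0,\ell)}/\ell$, the conditional distributions therefore obey

$$\mathbb E\,\delta(p^x)=\sum_{x,n}|p(n)w(n-x)-p(n-1)w(n-1-x)|\le\delta(p)+\frac2\ell\le\frac3{L_a}.$$

Set $Q=4\pi L_aL_b/D\ge1$. Dirichlet's theorem supplies coprime $l,k$ with $1\le k\le Q$ and $|k\theta/2\pi-l|\le1/Q$. By (3.1), $D\le k+D/2$, so $k\ge D/2$. Averaging (A.3), we find

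$$\mathbb EP_{xy}\le C\Big(\frac1k+\frac1{L_a}+\frac1{L_b}+\frac k{L_aL_b}\Big)\le\frac CD.$$

Together with (3.6), this completes the proof of Result 1.

## 4. Optimal entanglement

Dephasing imposes a ceiling that no intensity can overcome:

$$E_N\le\log_+(1/\xi),\qquad\xi=2\sqrt{\gamma_a\gamma_b}/\chi.\tag{4.1}$$

To see this, put $g_j=\gamma_jt$. By (2.2), $\varrho^\Gamma$ is the entrywise product of a product density matrix with

$$K(n,m;n',m')=\exp\big[-i\theta(nm'-n'm)-g_a(n-n')^2-g_b(m-m')^2\big].\tag{4.2}$$

For $\xi>0$, define

$$\eta=\sqrt{\gamma_b/\gamma_a},\qquad\zeta=\sqrt{\theta/\eta}\,(n+i\eta m),\qquad q=\frac{\xi-1}{\xi+1}.$$

On an auxiliary oscillator with displacement operators $\hat D$, the operator $T=(1-q)q^{\hat n}$ satisfies $\operatorname{Tr}[T\hat D(\zeta)]=e^{-\xi|\zeta|^2/2}$. Consequently $K=\operatorname{Tr}[T\hat D(\zeta')^\dagger\hat D(\zeta)]$.

Splitting $T$ into positive and negative parts writes $K$ as a difference of two positive kernels. Their diagonals are constant and add up to $\|T\|_1=\max(1,1/\xi)$. The Schur product theorem now gives (4.1).

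The next result shows that this ceiling is asymptotically attained and describes how loss competes with it.

**Result 2.** *Let $N_a=N_b=N$ and $\gamma_a=\gamma_b=\gamma$. For all parameters and for $E=E_D,E_F,E_N$,*

$$\Big|\sup_tE-\log_+D_*\Big|\le C,\qquad D_*=\min\Big\{\sqrt N,\ \frac\chi\gamma,\ \Big(\frac{N\chi}\kappa\Big)^{1/3}\Big\}.\tag{4.3}$$

*Moreover, for fixed $\chi,\kappa>0$ and $N\to\infty$, uniformly in $\gamma\ge0$,*

$$\sup_tE_N=\log_+\frac1\epsilon+o(1),\qquad\epsilon=\frac{2\gamma}\chi+\Big(\frac{9\kappa}{64N\chi}\Big)^{1/3}.\tag{4.4}$$

*Whatever the dephasing, this value is reached at*

$$\chi t_{\rm opt}=\Big(\frac{3\chi}{8\kappa}\Big)^{1/3}N^{-2/3}.\tag{4.5}$$

For the lower bound in (4.3), assume $D_*\ge1$ and take $\theta=D_*/N$. Then $\kappa t\le D_*^{-2}\le1$, and the common value $L=L_a=L_b$ obeys

$$L^{-2}\le(e+8+4/3)/N<13/N.$$

For $k\le D_*$ we have $k\theta\le1$, so $d(k\theta)\ge\theta$. It follows that $D\ge D_*/13$, and Result 1 applies.

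For the upper bound, we always have $D\le\sqrt N$ and $D\le1+\theta L^2\le1+\chi/8\gamma$, even with $v_j$ omitted. This settles the case $\chi>\kappa\sqrt N$, in which the third entry of $D_*$ exceeds the first.

Otherwise (3.2) holds. From $v_j\ge\chi^2\kappa Nt'^3/3e$ and $e^{2\kappa t/3}t'\ge t$, we obtain

$$L^{-2}\ge(e^{\kappa t}/N)^{2/3}(4v_j)^{1/3}\ge C^{-1}t\,(\chi^2\kappa/N)^{1/3}.$$

Thus $\theta L^2\le C(N\chi/\kappa)^{1/3}$, which proves (4.3).

Equation (4.4) is proved in Appendix B. Near the optimum, the negativity is governed by $4\theta L^2$, where

$$\frac1{4\theta L^2}=\frac{2\gamma}\chi+(1+o(1))\Big(\frac1{4N\theta}+\frac{\kappa N\theta^2}{3\chi}\Big).\tag{4.6}$$

The three terms represent dephasing, shot noise and the unknown times of the photon losses. Their sum has minimum $\epsilon$, attained at (4.5).

## 5. Entanglement windows

An estimate with an additive constant cannot distinguish weak entanglement from none. For pure dephasing we can do so exactly.

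A state is *one-copy distillable* if $\varrho^\Gamma$ has a negative expectation in a vector of Schmidt rank two. Local filters then extract an entangled qubit pair, and $E_D>0$ [19].

**Result 3.** *Let $\kappa=0$. Let the input be a product of two coherent or displaced thermal states, with nonzero displacements and arbitrary finite temperatures. If*

$$d(\chi t)>2t\sqrt{\gamma_a\gamma_b},\tag{5.1}$$

*then $\varrho(t)$ is one-copy distillable. Otherwise, the evolution from $0$ to $t$ can be performed by local operations and classical communication (LOCC), and $\varrho(t)$ is separable.*

Solving (5.1), the modes are entangled precisely when

$$\frac{2\pi k}{1-\xi}<\chi t<\frac{2\pi(k+1)}{1+\xi}\quad\text{for an integer }k\ge0\text{ with }(2k+1)\xi<1.\tag{5.2}$$

For instance, $\gamma_a=\gamma_b=\chi/10$ gives the two windows $(0,5\pi/3)$ and $(5\pi/2,10\pi/3)$. The first window closes at $\xi=1$, in agreement with the rate condition of [10, 11]. The lasting entanglement of the quasiclassical picture [5] does not survive dephasing of both modes: the state is separable for all $t\ge\pi/(2\sqrt{\gamma_a\gamma_b})$.

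For the proof, we treat $\theta,g_a,g_b$ in (4.2) as independent parameters. By periodicity and complex conjugation we may replace $\theta$ by $d(\theta)$. The case $\theta=0$ is trivial, so let $0<\theta\le\pi$.

### 5.1. Local simulation

On the boundary $4g_ag_b=\theta^2$, write $g_a=\theta/2\eta$ and $g_b=\theta\eta/2$. Let $z=x+iy$, where $x$ and $y$ are independent centred Gaussians of variance $g_a$. Gaussian integration gives

$$K=\mathbb E\big[F_z(n,m)\overline{F_z(n',m')}\big],\qquad F_z(n,m)=e^{-g_an^2+zn}\,e^{-g_bm^2+i\eta zm}.\tag{5.3}$$

Undoing the transposition, the evolution has the Kraus operators

$$e^{iy\hat n_a}e^{-g_a\hat n_a^2+x\hat n_a}\otimes e^{-i\eta x\hat n_b}e^{-g_b\hat n_b^2-\eta y\hat n_b}.$$

The square of each real exponential averages to the identity. The two parties can therefore measure locally, exchange the outcomes $x$ and $y$, and rotate their modes. This is a finite-time form of the feedback construction of [10, 11]. Any excess dephasing can be added locally, which proves the second half of Result 3.

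### 5.2. Distillation

We stay on the boundary for the moment and let the indices run over $\mathbb Z^2$. For $r=0,1$, Poisson summation yields Jacobi's identity

$$\sum_m(-1)^{rm}e^{-\pi\eta m^2/2+i\eta zm}=\sqrt{2/\eta}\;e^{-\eta z^2/2\pi}\sum_{n\equiv r\ (\mathrm{mod}\ 2)}e^{-\pi n^2/2\eta+zn}.$$

The prefactor does not depend on $r$. Hence the rank-two array

$$c(n,m)=\big[(-1)^m\mathbf 1_{n\text{ even}}-\mathbf 1_{n\text{ odd}}\big]\exp\Big[-\frac{\pi-\theta}2\Big(\frac{n^2}\eta+\eta m^2\Big)\Big]\tag{5.4}$$

satisfies $\sum_{n,m}c(n,m)F_z(n,m)=0$ for every $z$. Linear relations among lattice coherent states go back to Perelomov [20]. What matters here is that (5.4) has rank two.

Write $\mu=(n,m)$. For $\theta<\pi$ the array is summable, so (5.3) gives

$$\sum_\mu c(\mu)K(\mu;\mu')=0\quad\text{for all }\mu'.\tag{5.5}$$

Dominated convergence at fixed $\eta$ extends (5.5) to $\theta=\pi$.

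Put $\mathcal Q(u)=\sum_{\mu,\mu'}u(\mu)K(\mu;\mu')\overline{u(\mu')}$, and let $c_R$ be the restriction of $c$ to $[-R,R]^2$. By (5.5), $-\mathcal Q(c_R)$ is the corresponding sum for $c$ with $\mu$ outside this square and $\mu'$ inside it.

For $\theta<\pi$ this sum tends to zero. For $\theta=\pi$ it is $O(R)$, by the Gaussian decay of $K$, whereas $\|c_R\|^2=(2R+1)^2$. In both cases

$$\mathcal Q(c_R)/\|c_R\|^2\to0.\tag{5.6}$$

Now let $4g_ag_b<\theta^2$, and call the associated form $\mathcal Q_0$. Adding a suitable positive number to both $g_a$ and $g_b$ brings us to the boundary. The boundary form is then an average over rotations,

$$\mathcal Q(u)=\int_{[0,2\pi]^2}\frac{d^2\phi}{(2\pi)^2}\,H(\phi)\,\mathcal Q_0\big(e^{i(\phi_1n+\phi_2m)}u\big),$$

where $H$ is a wrapped Gaussian with $\min H>0$. Rotations preserve the rank, and the same integral with $H=1$ equals $\|u\|^2$.

If $\mathcal Q_0$ were nonnegative on all finite arrays of rank at most two, we would get $\mathcal Q(c_R)\ge(\min H)\|c_R\|^2$, contradicting (5.6). So $\mathcal Q_0$ is negative on some such array.

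It remains to place this array in Fock space. Shifting all indices changes $K$ only by local diagonal phases. For coherent inputs, division by the nonzero Fock amplitudes then produces the required vector of Schmidt rank two.

The same works for mixed inputs whose factors $\sigma$ satisfy

$$\frac{|\sigma_{n,n+1}|^2}{\sigma_{nn}\sigma_{n+1,n+1}}\to1\qquad(n\to\infty).\tag{5.7}$$

Indeed, $\sigma_{nn'}/\sqrt{\sigma_{nn}\sigma_{n'n'}}$ is a Gram matrix of unit vectors. By (5.7), after rephasing, it tends to the all-ones matrix on distant blocks of any fixed size. The strictly negative expectation therefore persists on a sufficiently distant block.

A displaced thermal state is proportional to $e^{\nu\hat a^\dagger}q^{\hat n}e^{\bar\nu\hat a}$, with $0<q<1$ and $\nu\ne0$. Setting $u=|\nu|^2/q$, the ratio in (5.7) is

$$\frac{u\,[\mathcal L_n^{(1)}(-u)]^2}{(n+1)\,\mathcal L_n^{(0)}(-u)\,\mathcal L_{n+1}^{(0)}(-u)},$$

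where $\mathcal L_n^{(j)}$ are Laguerre polynomials. It tends to one by Perron's formula [21],

$$\mathcal L_n^{(j)}(-u)\sim\frac{e^{-u/2}}{2\sqrt\pi}\,(n/u)^{j/2}(nu)^{-1/4}e^{2\sqrt{nu}}.$$

This completes the proof of Result 3.

## 6. Concluding remarks

We have extended the short-time purity law (1.1) to an entanglement law for the dissipative dynamics at all times. Up to a constant, noise acts by replacing each photon number with $L_j^2$. Loss still allows the entanglement to grow as $\frac13\log N$, whereas dephasing caps it at a value independent of the intensity and confines it to finitely many windows.

The constant in (3.3) has not been optimized. For nonzero loss too weak to satisfy (3.2), our bounds determine the optimum (4.3) but need not match at every time. Result 3 does not assert that the entanglement is large throughout each window. When both noises act, (2.2) shows that coherent inputs remain separable outside (5.2), but the exact boundary is left open.

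## Appendix A. Estimates for pure states

Let $X$ and $Y$ be independent real random variables with standard deviations $\Delta_X$ and $\Delta_Y$. Regard $e^{-iXY}$ as a unit vector in the tensor product of their $L^2$ spaces. Then

$$\|e^{-iXY}\|_{\rm tr}^2\le C(1+\Delta_X\Delta_Y).\tag{A.1}$$

The case $\Delta_Y=0$ is trivial. Otherwise, centring the variables amounts to local unitaries, and rescaling them oppositely makes $\Delta_Y=1$. Cut both axes into unit intervals centred at integers $r$ and $s$, with probabilities $P_r$ and $Q_s$.

On each cell, the kernel equals $e^{-i(X-r)(Y-s)}$ up to local phases. Its power series bounds the trace norm of the cell by $e^{1/4}\sqrt{P_rQ_s}$. With $A=\Delta_X+1/2$, the Cauchy–Schwarz inequality gives

$$\Big(\sum_r\sqrt{P_r}\Big)^2\le\sum_rP_r\Big(1+\frac{r^2}{A^2}\Big)\sum_r\frac1{1+r^2/A^2}\le2(1+\pi A).$$

The same argument applies to $Q_s$, and summing over the cells proves (A.1).

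Next, let $\psi_a,\psi_b$ be unit vectors with number distributions $p_a,p_b$ and standard deviations $\Delta_a,\Delta_b$. For every integer $k\ge1$,

$$\|U(\psi_a\otimes\psi_b)\|_{\rm tr}^2\le C\min\{1+\Delta_a,\ 1+\Delta_b,\ k+\Delta_a\Delta_b\,d(k\theta)\}.\tag{A.2}$$

For the first two bounds, sum the norms $\sqrt{p_j(n)}$ of the rows or columns and use the same Cauchy–Schwarz estimate.

For the third, write $\theta=2\pi l/k+\vartheta$ with $|\vartheta|=d(k\theta)/k$. Repeat the proof of (A.1) with $X=\vartheta n$ and $Y=m$, splitting each cell according to $n$ modulo $k$. On each piece, $e^{-2\pi ilnm/k}$ is a local phase. The splitting increases $\sum_r\sqrt{P_r}$ by at most a factor $\sqrt k$, which proves (A.2).

Finally, if $l,k$ are coprime and $|\theta/2\pi-l/k|\le k^{-2}$, the reduced purity of the same vector obeys

$$P\le C\,[k^{-1}+\delta(p_a)]\,[1+k\,\delta(p_b)].\tag{A.3}$$

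We use the block summation familiar from exponential sums [22]. With $\tilde p_b(u)=\sum_mp_b(m)e^{-ium}$,

$$P=\sum_{n,n'}p_a(n)p_a(n')\,|\tilde p_b(\theta(n-n'))|^2.$$

Summation by parts gives $|\tilde p_b(u)|\le\min\{1,\pi\delta(p_b)/(2d(u))\}$.

Fix $n$ and split the $n'$ into blocks of $k$ consecutive integers. Within a block, the angles $\theta(n-n')$ lie within $2\pi/k$ of distinct points of a grid of spacing $2\pi/k$. An arc of that length thus contains at most four of them, so the sum of $|\tilde p_b|^2$ over a block is at most $C[1+k\delta(p_b)]$.

The maximum of $p_a$ on a block is at most its mean plus its variation there. These maxima add up to at most $k^{-1}+\delta(p_a)$, and (A.3) follows.

## Appendix B. Negativity for bright fields

Here we prove (4.4), and constants may depend on $\chi/\kappa$. By (4.1) we may assume $\gamma<\chi/2$. Local rotations make the amplitudes positive and the phases $\varphi_j$ centred, so that $\sigma_a=\sigma_b=\sigma$.

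Suppose that $\theta$ is of order $N^{-2/3}$. Then $\kappa t\to0$, which gives (4.6), and $L\to\infty$. Put $\bar N=Ne^{-\kappa t}$ and $x=n-\bar N$, and let $W$ be the set of $n$ with $|x|\le N^{0.55}$. The characteristic function of the phase satisfies

$$\mathbb Ee^{-i\varphi u}=\exp\big[-\tfrac12u^2\operatorname{Var}\varphi+O(N\theta^4|u|^3)\big].\tag{B.1}$$

The remainder is $o(1)$ for $|u|\le2N^{0.55}$. Combined with Stirling's formula, this gives, uniformly on $W\times W$,

$$\sigma_{nn'}=(1+o(1))\,\sigma^G_{nn'},\qquad\sigma^G_{nn'}=\frac1{\sqrt{2\pi\bar N}}\exp\Big[-\frac{(x+x')^2}{8\bar N}-\frac{(x-x')^2}{8L^2}\Big].\tag{B.2}$$

*Lower bound.* Let $\Phi=\sum_{n,m\in W}e^{-i\theta nm}|n,m\rangle$. By (2.2) and (B.2),

$$\langle\Phi|\varrho|\Phi\rangle=\Big(\sum_{n,n'\in W}\sigma_{nn'}\Big)^2=(1+o(1))\,8\pi L^2.$$

The large sieve inequality [23] states that a matrix $e^{2\pi iu_nm}$, with $M$ consecutive values of $m$ and points $u_n$ separated by at least $\delta$ modulo one, has squared operator norm at most $M+1/\delta$. Since $\theta|W|\to0$, it gives

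$$\|(|\Phi\rangle\langle\Phi|)^\Gamma\|_\infty\le|W|+2\pi/\theta=(1+o(1))\,2\pi/\theta.$$

By duality, $\|\varrho^\Gamma\|_1\ge(1-o(1))\,4\theta L^2$. At the time (4.5), this is $(1-o(1))/\epsilon$.

*Upper bound.* Take arbitrary sequences $\gamma=\gamma_N$ and $t=t_N$, passing to subsequences when needed. If $\gamma N^{1/3}\to\infty$, then (4.1) is already the required bound. We may thus assume that $\gamma N^{1/3}$ is bounded, so that $1/\epsilon$ is of order $N^{1/3}$.

Result 1 gives $\|\varrho^\Gamma\|_1\le C(1+\theta L^2)$. For $\kappa t\le1$ we have $\theta L^2\le C\min\{N\theta,1/(N\theta^2)\}$. For $\kappa t>1$ we have $L^2\le Ce^{-\kappa t/2}$, so $\theta L^2$ is bounded. Hence $\|\varrho^\Gamma\|_1=o(N^{1/3})$ if $\theta N^{2/3}$ tends to zero or to infinity.

There remains the case in which $\theta N^{2/3}$ and $N\operatorname{Var}\varphi$ have finite positive limits. Then $L^2$ is of order $N$.

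We first replace $\sigma$ by $\sigma^G$, with indices in $\mathbb Z$. Put $\|\psi\|_*=\|(1+x^2/N)^{1/2}\psi\|$. By (A.1) and homogeneity,

$$\|U(\psi\otimes\psi')\|_{\rm tr}^2\le C(1+\theta N)\|\psi\|_*^2\|\psi'\|_*^2.\tag{B.3}$$

The state $\sigma$ is a mixture of the vectors $\sqrt{p(n)}\,e^{-i\varphi x}$, where $p$ is the Poisson law of mean $\bar N$. Likewise, $\sigma^G$ is a mixture of the vectors $g(x)e^{-i\varphi'x}$, where $g(x)=(2\pi\bar N)^{-1/4}e^{-x^2/4\bar N}$ and $\varphi'$ is a centred Gaussian with the variance of $\varphi$.

Stirling's formula on $W$, and bounded fourth moments of $x/\sqrt N$ outside it, give $\|\sqrt p-g\|_*\to0$. By (B.1), $\sqrt N\varphi$ is asymptotically normal. Its variance also converges, so the two phases can be coupled with $N\,\mathbb E(\varphi-\varphi')^2\to0$. Consequently,

$$\mathbb E\big\|\sqrt p\,e^{-i\varphi x}-g\,e^{-i\varphi'x}\big\|_*^2\to0.$$

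By (3.4), (B.3) and the Cauchy–Schwarz inequality, the replacement changes $\|\varrho^\Gamma\|_1$ by $o(\theta N)=o(N^{1/3})$.

Now $\sigma^G$ is also the average of $G(x-u)G(x'-u)$, where $G(x)=(2\pi L^2)^{-1/4}e^{-x^2/4L^2}$ and $u$ is a centred Gaussian of variance $\bar N-L^2$. Up to local phases, each resulting two-mode vector is a sampling, on a shifted integer grid, of

$$G(x)G(y)e^{-i\theta xy}=\sqrt{1-r^2}\sum_{k\ge0}(-ir)^kh_k(x)h_k(y).$$

This is Mehler's formula. The $h_k$ are normalized Hermite functions of frequency $\omega$, and

$$\omega^2=\theta^2+\frac1{4L^4},\qquad B\equiv\frac{1+r}{1-r}=2L^2(\omega+\theta).$$

Comparing $|h|^2$ at each grid point with its integral over the surrounding unit interval gives $\sum_n|h(n-u)|^2\le\|h\|^2+\|h\|\,\|h'\|$. Since $\|h_k'\|^2=\omega(k+1/2)$, every sampled vector obeys

$$\|\Psi\|_{\rm tr}\le\sqrt{1-r^2}\sum_kr^k\Big(1+\sqrt{\omega(k+1/2)}\Big)\le\sqrt B\,\Big(1+\sqrt{\omega B/2}\Big),$$

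where the last step is Jensen's inequality.

Here $B\sim4\theta L^2$ and $\omega B=O(N^{-1/3})$. Convexity, (3.4) and (4.6) give

$$\|\varrho^\Gamma\|_1\le(1+o(1))\,4\theta L^2\le(1+o(1))/\epsilon,$$

which proves (4.4).
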